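# Rarefaction fans for macroscopic IPM: a sharp Hölder threshold and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Faraco and Gebhard constructed entropy solutions of the macroscopic incompressible porous media equation for real analytic unstable interfaces. They left open the non-analytic case and the question of uniqueness. We construct solutions for every $C^{1,\beta}$ interface of slope at most $L$, provided $\beta>(2+L^2)/(4+L^2)$. This covers all $C^{1,1}$ interfaces, and the threshold is sharp for the class of solutions we construct. If $L<2\sqrt2$, our solution is unique among all entropy solutions. For every $L$ it is unique under a one-sided condition of Oleinik type.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. On $\mathbb T\times\mathbb R$ consider
$$\partial_t\rho+\operatorname{div}(\rho v+\mu\rho^2e_2)=0,\qquad \operatorname{div}v=0,\qquad \operatorname{curl}(v+\rho e_2)=0,\tag{1.1}$$
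with initial datum $\rho_0=\operatorname{sign}(x_2-\gamma(x_1))$. *Macroscopic IPM* is the case $\mu=1$. We allow $\mu\in[\frac12,2]$ only for the sake of Corollary 4.

We use the solution concepts of [3]. A *weak solution* is a distributional solution of the initial value problem with $\rho\in L^\infty$ and $v\in L^\infty_tL^2_x$. It is an *entropy solution* if, for every convex $\eta$,
$$\partial_t\eta(\rho)+\operatorname{div}\big(\eta(\rho)v+Q(\rho)e_2\big)\le0,\qquad Q(\rho)=\int_0^\rho2\mu s\,\eta'(s)\,ds,\tag{1.2}$$
in distributions, with initial datum $\eta(\rho_0)$.

### Previous results

Equation (1.1) arises from Otto's relaxation of the unstable Muskat problem [13]. For a flat interface it has an explicit rarefaction solution [13, 15].

For non-flat interfaces, the best result I know is [3, Theorem 3.2]. It gives a local entropy solution when $\gamma$ is real analytic. At positive times $\rho$ is Lipschitz and $v$ is log-Lipschitz. Non-analytic interfaces and uniqueness are posed there as open problems.

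For interfaces of finite smoothness, IPM subsolutions have been built from an ansatz rather than from (1.1). These constructions, set in the plane, require $H^5$ regularity [2, 1] or weighted $C^{3,\alpha}$ regularity [8, 11]. The recent paper [9] treats $H^5$ interfaces with a viscosity jump.

### New results

Identify $\mathbb R^2$ with $\mathbb C$. Put $I=[-1,1]$ and $S=\mathbb R\times I$. For points $X=(\xi,y)$ and $Y=(\xi',y')$ of $S$, write $\Delta h=h(Y)-h(X)$ and
$$d_t=\frac{|\xi-\xi'|}{t}+|y-y'|,\qquad [h]_{\sigma,t}=\sup_{X\ne Y}\frac{|\Delta h|}{d_t^\sigma},\qquad \|h\|_t=\|h\|_\infty+[h]_{\alpha,t}.$$

We parametrize the level set $\{\rho=y\}$ by characteristics $Z(t,\xi,y)$. As shown below, (1.1) then follows from
$$\partial_tZ=V[Z]+2\mu iy,\qquad \overline{V[Z](X)}=\int_{\mathbb T\times I}G\big(Z(X)-Z(Y)\big)\operatorname{Im}\partial_\xi Z(Y)\,dY,\tag{1.3}$$
where $G(z)=\frac1{4\pi i}\cot\frac z2$. Throughout,
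$$\nabla_tZ=(P,R):=(\partial_\xi Z,\;t^{-1}\partial_yZ).$$
The rarefaction wave issuing from a straight line of slope $a$ is described by
$$A=P_a\xi+tR_ay,\qquad P_a=1+ia,\qquad R_a=2\mu i-\frac a{1-ia}.\tag{1.4}$$
Set $P^\circ=P_{\gamma'(\xi)}$ and $R^\circ=R_{\gamma'(\xi)}$.

**Definition.** Let $\gamma\in C^{1,\beta}(\mathbb T)$ with $0<\beta<1$. A *regular fan of order $\beta$* is a solution $Z$ of (1.3) on a short interval $(0,T]$ that tends uniformly to $\xi+i\gamma(\xi)$ as $t\to0$ and satisfies, for some $\alpha\in(0,\beta)$, both $Z-\xi\in C^1((0,T];C^{1,\alpha}(\mathbb T\times I))$ and
$$\|P-P^\circ\|_t+\|R-R^\circ\|_t\le Ct^\beta.\tag{1.5}$$

The rate $t^\beta$ corresponds to the oscillation of $\gamma'$ over the width of the mixing zone. Define
$$\lambda(a)=\frac{2+a^2}{4+a^2}\in[\tfrac12,1).$$

**Theorem 1 (existence).** *Let $\gamma\in C^{1,\beta}(\mathbb T)$ with $\|\gamma'\|_\infty\le L$ and $\lambda(L)<\beta<1$. For $\mu=1$, and for all $\mu$ close to $1$, there is a regular fan of order $\beta$. It defines an entropy solution $(\rho,v)$ of (1.1) with the following properties.*

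1. *The level sets $\{\rho(t)=y\}$, $|y|<1$, are graphs of $C^{1,\alpha}$ functions $\Gamma(t,\cdot,y)$. They fill an open strip $\mathcal U_t$, with $\rho=1$ above it and $\rho=-1$ below it. Uniformly as $t\to0$,*
$$\Gamma=\gamma+t(2\mu y+s_0)+o(t),\qquad \partial_{x_1}\Gamma=\gamma'+O(t^\beta),$$
*where $s_0$ is the initial normal velocity, given in (4.2).*

2. *The velocity is bounded. Both $\rho(t)$ and $v(t)$ are Lipschitz with constant $C/t$. More precisely, with $N=(-\gamma'(x_1),1)$ and $b=v+\rho e_2$,*
$$\nabla\rho=\frac{\mathbf 1_{\mathcal U_t}}{2\mu t}N+O(t^{\beta-1}),\qquad \nabla b=\frac{\mathbf 1_{\mathcal U_t}}{2\mu t}\frac{N\otimes N}{|N|^2}+O(t^{\beta-1}).\tag{1.6}$$

3. *Equality holds in (1.2) for every locally Lipschitz $\eta$.*

Since $\lambda<1$, the theorem applies to every $C^{1,1}$ interface, with no smallness condition. For small slopes, any $\beta>\frac12$ suffices.

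**Theorem 2 (uniqueness).** *Let $\mu=1$, and let $(\rho,v)$ be the solution of Theorem 1. Let $(\tilde\rho,\tilde v)$ be a weak solution on $(0,T')$, $T'\le T$, with datum $\tilde\rho_0$.*

*(a) Suppose $L<2\sqrt2$, and put $\kappa=\max\{\frac34,\frac{4+L^2}{12}\}<1$. If $\tilde\rho$ is an entropy solution, $|\tilde\rho_0|\le1$ and $\epsilon=\|\tilde\rho_0-\rho_0\|_{L^1}$, then for almost every $t$*
$$\|\tilde\rho(t)-\rho(t)\|_{L^2}^2\le C(\epsilon+\epsilon^{1-\kappa}t^\kappa).$$
*In particular, $\rho$ is the only entropy solution with datum $\rho_0$.*

*(b) Let $L$ be arbitrary. If $\tilde\rho_0=\rho_0$, $|\tilde\rho|\le1$, and $\partial_{x_2}\tilde\rho\le C_*/t$ in distributions for some $C_*<\frac52$, then $\tilde\rho=\rho$.*

Our solution satisfies the condition in (b) with $C_*=\frac12+O(T^\beta)$. The solution of [3] satisfies it with $C_*=1$, by [3, Lemma 6.1]. The two therefore agree for analytic data.

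**Theorem 3 (sharpness).** *Let $\mu=1$, $L>0$ and $0<\beta<\lambda(L)$. There is $\gamma\in C^{1,\beta}(\mathbb T)$ with $\|\gamma'\|_\infty\le L$ that has no regular fan of order $\beta$.*

**Corollary 4.** *For $\gamma$ as in Theorem 1, the IPM equation, namely (1.1) without the term $\mu\rho^2e_2$, has infinitely many local weak solutions with datum $\rho_0$ and $|\rho|=1$ almost everywhere.*

*Proof.* We use Székelyhidi's theorem [15], as stated in [3, Theorem 2.2]. Suppose that $\rho\in L^\infty$ and $v,\mathfrak m\in L^\infty_tL^2_x$ solve $\partial_t\rho+\operatorname{div}\mathfrak m=0$ with datum $\rho_0$, together with the last two equations of (1.1). Suppose that $|\rho|=1$ and $\mathfrak m=\rho v$ outside a bounded open space-time set. Suppose that inside this set the triple is continuous and
$$|2(\mathfrak m-\rho v)+(1-\rho^2)e_2|<1-\rho^2.$$
The theorem then yields infinitely many solutions as claimed. Its hypotheses hold for the solution of Theorem 1 with $\mu<1$ and $\mathfrak m=\rho v-\mu(1-\rho^2)e_2$. ∎

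We do not settle global existence, the endpoint $\beta=\lambda(L)$, or uniqueness among all entropy solutions when $L\ge2\sqrt2$. Theorem 3 does not exclude entropy solutions that are not regular fans of order $\beta$.

**Method and credit.** The use of level sets, and the cancellation in the normal velocity, come from [3]. That an opening mixing zone turns ill-posedness into a finite loss of derivatives was observed, for a different equation, in [2, 1]. The main new step is Lemma 3.1, which shows that the linearized fan grows at most like $t^{\lambda(a)+}$, including at its edges. We combine it with the particle-trajectory method [10]. Theorem 2(a) uses relative entropy [5, 6], which was applied to multidimensional rarefactions in [4]. Theorem 2(b) combines Oleinik's condition [12] with the stress-tensor identity familiar from modulated energies [14].

## 2. The velocity of a fan

In this section $0<\alpha<\beta<1$ are arbitrary. The norm $\|\cdot\|_t$ is an algebra norm, and
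$$\|h\|_t\le(t/s)^\alpha\|h\|_s\qquad(s\le t).\tag{2.1}$$
For $K\ge1$, call $Z:S\to\mathbb C$ *$(t,K)$-admissible* if $\|P\|_t+\|R\|_t\le K$ and $|\Delta Z|\ge td_t/K$. For such $Z$ define
$$B_t[Z]h(X)=t\int_S\frac{\Delta h}{(\Delta Z)^2}\,dY.$$
Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

**Lemma 2.1.** *Let $Z,\tilde Z,A$ be $(t,K)$-admissible, with $A$ affine. The following estimates hold with constants depending only on $K$ and the exponents.*

*(a) $\|B_t[Z]h\|_t\le C[h]_{\sigma,t}$ for $\alpha\le\sigma<1$.*

*(b) $\|(B_t[Z]-B_t[\tilde Z])h\|_t\le C\|\nabla_t(Z-\tilde Z)\|_t\|h\|_t$.*

*(c) Let $Z-\xi$ and $h$ be $2\pi$-periodic. Let $t\le\ell\le1$, and let $\chi$ be the periodization of $\chi_0((\xi-\xi_0)/\ell)$. If $\|\nabla_t(Z-A)\|_t\le\delta$ on $\{|\xi-\xi_0|\le6\ell\}$, then*
$$\|\chi B_t[Z]h-B_t[A](\chi h)\|_t\le C\big(\delta+(t/\ell)^\alpha\big)\|h\|_t.$$

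*Proof.* Dilating $\xi$ and the maps reduces all statements to $t=1$. In (c) this changes the period and makes $\ell\ge1$. Write $d=d_1$, $B=B_1$ and $\mathcal K=(\Delta Z)^{-2}$. Then $|\mathcal K|\le Cd^{-2}$ and $|\nabla_X\mathcal K|\le Cd^{-3}$.

(a) Normalize $[h]_{\sigma,1}=1$. The strip has bounded width, so $\int_Sd^{\sigma-2}dY\le C$. This gives the supremum bound.

Let $\varrho=d(X_1,X_2)\le1$, and let $D$ be the square with centre $X_1$ and side $4\varrho$. The part of the integral over $D$ is $O(\varrho^\sigma)$ at both points. The difference of the remaining parts is
$$\int_{S\setminus D}\big(\mathcal K(X_1,Y)-\mathcal K(X_2,Y)\big)\big(h(Y)-h(X_2)\big)dY+\big(h(X_2)-h(X_1)\big)\int_{S\setminus D}\mathcal K(X_1,Y)\,dY.$$
The first term is $O(\varrho^\sigma)$. To see that the last integral is bounded, use $|P|\ge1/K$ and
$$P(X)\mathcal K=-\partial_{\xi'}(\Delta Z)^{-1}-\mathcal K\,\Delta P.$$
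The derivative produces boundary terms of size $C/\varrho$ on segments of length at most $4\varrho$. The other term is bounded by $Cd^{\alpha-2}$. Thus $B[Z]h$ is bounded in $C^\sigma(S)\subset C^\alpha(S)$.

(b) Put $e=\|\nabla_t(Z-\tilde Z)\|_t$. By (a) we may assume $e<1/(2K)$. For complex $\theta$ with $|\theta|e\le1/(2K)$, the map $Z+\theta(\tilde Z-Z)$ is $(1,2K)$-admissible. The corresponding integral is holomorphic in $\theta$. Apply (a) and the Schwarz lemma to its values and to its Hölder quotients.

(c) By (a) we may assume that $\delta$ is small. Adding a constant to $A$, we may assume $A(\xi_0,0)=Z(\xi_0,0)$.

First consider $\chi(B[Z]-B[A])h$. By periodicity it suffices to estimate it on $|\xi-\xi_0|\le2\ell$. Set
$$\tilde Z=A+\chi_0\Big(\frac{\xi-\xi_0}{3\ell}\Big)(Z-A).$$
Then $\|\nabla_t(\tilde Z-A)\|_t\le C\delta$, so $B[\tilde Z]-B[A]$ has norm at most $C\delta$ by (b). For $|\xi-\xi_0|\le2\ell$, the kernels of $Z$ and $\tilde Z$ differ only where $|\xi'-\xi_0|\ge3\ell$. There the kernels and their $X$-gradients have $L^1$ norm $O(1/\ell)$. Hence
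$$\|\chi(B[Z]-B[A])h\|_t\le C(\delta+\ell^{-1})\|h\|_t.$$

Next, the commutator of $B[A]$ and $\chi$ has kernel $\Delta\chi/(\Delta A)^2$. This kernel is bounded by $C\ell^{-\alpha}d^{\alpha-2}$, and its $X$-gradient by $C\ell^{-1}d^{-2}$. Applied to $h$, the commutator is therefore bounded by $C\ell^{-\alpha}\|h\|_\infty$. Splitting at $D$ bounds its increments by $C(\ell^{-\alpha}\varrho^\alpha+\ell^{-1}\varrho\log\frac2\varrho)\|h\|_\infty$. ∎

Now let $Z-\xi$ be periodic, and assume
$$t\le T_0,\qquad \|P-P^\circ\|_t+\|R-R^\circ\|_t<\delta_0.\tag{2.2}$$
Note that $\operatorname{Im}(\bar P_aR_a)=2\mu$. For small $T_0$ and $\delta_0$ we have $\operatorname{Re}P\ge\frac12$ and $\operatorname{Im}(\bar PR)\ge\frac12$.

Moreover, $Z$ is $(t,K)$-admissible with $K$ independent of $t$. Indeed, if $|\Delta\xi|\ge C_1t|\Delta y|$ with $C_1$ large, then $|\operatorname{Re}\Delta Z|\ge|\Delta\xi|/4$. Otherwise $|\Delta\xi|\le2C_1t$. On the segment from $X$ to $Y$, the pair $(P,R)$ is then within $\delta_0+Ct^\beta$ of a bounded constant pair with determinant $2\mu$.

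The curves $Z(\cdot,y)$ are thus graphs of functions $\Gamma(\cdot,y)$, with $\partial_y\Gamma=t\operatorname{Im}(\bar PR)/\operatorname{Re}P>0$. Let $\mathcal U$ be the open strip between the extreme graphs. Define $\rho(Z(\xi,y))=y$, and put $\rho=1$ above the strip and $\rho=-1$ below it. Then
$$(\nabla\rho)\circ Z=\frac{iP}{t\operatorname{Im}(\bar PR)},\qquad -\partial_{x_1}\rho\,dx=\operatorname{Im}P\,d\xi\,dy.\tag{2.3}$$

The Biot–Savart law
$$\bar v(z)=\int_{\mathbb T\times I}G(z-Z(Y))\operatorname{Im}P(Y)\,dY$$
gives a solution of the last two equations in (1.1), and $V:=V[Z]=v\circ Z$. By standard potential theory, $v$ is continuous and is $C^1$ in $\mathcal U$, and $\bar v$ is holomorphic outside $\overline{\mathcal U}$. It decays exponentially because $\int_{\mathbb T}\operatorname{Im}P\,d\xi=0$.

**Lemma 2.2.** *Under (2.2), with $P=P(X)$,*
$$P\bar V=-y\operatorname{Im}P+\int_{\mathbb T\times I}G(-\Delta Z)\operatorname{Im}(\bar P\,\Delta P)\,dY,\tag{2.4}$$
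$$t\,\partial_\xi\bar V=W:=\frac i{2\pi}\big(\operatorname{Re}P\;B_t[Z]\operatorname{Im}P-\operatorname{Im}P\;B_t[Z]\operatorname{Re}P\big),\tag{2.5}$$
$$\partial_y\bar V=(WR-\operatorname{Im}P)/P.\tag{2.6}$$
*Outside $\overline{\mathcal U}$,*
$$|\nabla v|\le Ct^{-1}\big(t^\beta+\|P-P^\circ\|_t\big).\tag{2.7}$$
*The map $Z\mapsto V[Z]$ is bounded and Lipschitz in $C^{1,\alpha}$ on the set (2.2), locally uniformly in $t>0$.*

*Proof.* By Cauchy's theorem, $\int_{\mathbb T}G(z-Z(Y))P(Y)\,d\xi'$ equals $-\frac12$ when $z$ lies above the curve $Z(\cdot,y')$, and $\frac12$ when it lies below. Also,
$$P(X)\operatorname{Im}P(Y)=\operatorname{Im}\big(\overline{P(X)}\,\Delta P\big)+P(Y)\operatorname{Im}P(X).$$
These two facts give (2.4).

Since $G'(z)=\frac i{2\pi}\sum_n(z+2\pi n)^{-2}$, they also give, for any $X$ and any $z$ off that curve,
$$P(X)\,\frac d{dz}\int_{\mathbb T}G(z-Z(Y))\operatorname{Im}P(Y)\,d\xi'=\frac i{2\pi}\int_{\mathbb R}\frac{\operatorname{Im}(\overline{P(X)}\,\Delta P)}{(z-Z(Y))^2}\,d\xi'.\tag{2.8}$$
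At $z=Z(X)$ and for fixed $t$, the right side is $O(|y-y'|^{\alpha-1})$. We may therefore integrate in $y'$, which proves (2.5).

For $z\notin\overline{\mathcal U}$, choose $X$ minimizing $|z-Z(X)|$. Then $|z-Z(Y)|\ge\frac12|\Delta Z|$. Now (2.7) follows from (2.8) and $[P^\circ]_{\beta,t}\le Ct^\beta$.

Pulling back $d(\bar v\,dz)=(\operatorname{curl}v)\,dx_1\wedge dx_2$ by $Z$ gives $tR\,\partial_\xi\bar V-P\,\partial_y\bar V=\operatorname{Im}P$. This is (2.6).

The last assertion follows for $\nabla V$ from (2.5), (2.6) and Lemma 2.1. For $V$ itself, restrict to $|\Delta\xi|\le\pi$. There $|G(\Delta Z)|\le C/(td_t)$ and $|G(\Delta Z)-G(\Delta\tilde Z)|\le C\|\nabla_t(Z-\tilde Z)\|_\infty/(td_t)$, and $1/d_t$ is integrable. ∎

## 3. The linearized fan

Fix $a\in\mathbb R$ and let $A$ be as in (1.4). In Section 4 we will meet the equation
$$t\,\partial_tg=-\frac1{2\pi}\operatorname{Re}\big(P_aB_t[A]g\big)\tag{3.1}$$
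for real $g\in C^\alpha(\mathbb T\times I)$. By Lemma 2.1 it has a propagator $U(t,s)$ for $0<s\le t$.

Write $A=P_a(\xi+icty)$ and define $p$ by
$$c=\frac{2\mu-(2\mu-1)ia}{1+a^2},\qquad pc=\frac1{2(1+ia)}.$$
Put $m(y)=pc\,e^{-cy}$ and $m(-y)=\overline{m(y)}$ for $y>0$. For an interval $J$, let
$$M_J(\tau)f(y)=\int_J\tau\,m(\tau(y-y'))f(y')\,dy'.$$

For $k>0$, the integral $\int_{\mathbb R}e^{ik\xi'}(\xi'-w)^{-2}d\xi'$ equals $-2\pi ke^{ikw}$ if $\operatorname{Im}w>0$, and $0$ if $\operatorname{Im}w<0$. Hence the $k$-th Fourier coefficient of $g$ solves
$$\tau\,\partial_\tau f=M_J(\tau)f\tag{3.2}$$
with $J=I$ and $\tau=kt$. Negative modes solve the conjugate equation, and the zero mode is constant in time.

Let $\mathcal S_J(\tau,\tau_0)$ be the propagator of (3.2) on $C_0(J)$, the continuous functions on $J$ that vanish at infinity. For $\mu=1$,
$$p=\frac{1-ia}{2(2-ia)},\qquad \int_{\mathbb R}m=2\operatorname{Re}p=\lambda(a).$$

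**Lemma 3.1.** *Let $\mu=1$ and $\nu>\lambda(a)$. Then*
$$\|\mathcal S_I(\tau,\tau_0)\|\le C(\tau/\tau_0)^\nu\qquad(0<\tau_0\le\tau).$$
*The same bound holds uniformly for all kernels sufficiently close to $m$ in $L^1(\mathbb R)$.*

*Proof.* Write $\lambda=\lambda(a)$.

**Step 1: the line.** The Fourier multiplier of $\mathcal S_{\mathbb R}(\tau,1)$ is $|e_\tau(\omega)|^2$, where
$$e_\tau=(c\tau+i\omega)^p(c+i\omega)^{-p},\qquad \partial_\tau e_\tau=pc\,(c\tau+i\omega)^{p-1}(c+i\omega)^{-p}.$$
For $\operatorname{Re}\theta>0$, the function $(c\tau+i\omega)^{-\theta}$ is the Fourier transform of a constant multiple of $y^{\theta-1}e^{-c\tau y}\mathbf 1_{y>0}$. The latter has $L^1$ norm $C\tau^{-\operatorname{Re}\theta}$.

Since $0<\operatorname{Re}p<1$, the kernel of $\partial_\tau e_\tau$ has $L^1$ norm at most $C\tau^{\operatorname{Re}p-1}$. So for $\tau\ge1$, $e_\tau$ is the transform of a measure of mass at most $C\tau^{\operatorname{Re}p}$. This gives $\|\mathcal S_{\mathbb R}(\tau,1)\|\le C\tau^\lambda$.

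**Step 2: reduction of the half-line to an eigenvalue problem.** Let $H=[0,\infty)$. By scale invariance,
$$\mathcal T(s)f(y)=(\mathcal S_H(e^s,1)f)(e^{-s}y)$$
is a strongly continuous semigroup on $C_0(H)$, and $\|\mathcal S_H(\tau,\tau_0)\|=\|\mathcal T(\log(\tau/\tau_0))\|$.

Let $\mathsf R$ denote restriction to $H$ and $\mathsf E$ even extension. The operator $\mathsf RM_{\mathbb R}(\tau)-M_H(\tau)\mathsf R$ has rank one and is norm continuous in $\tau$. By Duhamel's formula, $\mathcal S_H(\tau,1)-\mathsf R\mathcal S_{\mathbb R}(\tau,1)\mathsf E$ is compact.

By Step 1, the essential spectral radius of $\mathcal T(1)$ is therefore at most $e^\lambda$. Any spectral value of larger modulus is an eigenvalue of finite multiplicity [7, Chapter IV]. Its eigenspace is invariant under the semigroup, so it contains some $F\ne0$ with $\mathcal T(s)F=e^{zs}F$ and $\operatorname{Re}z>\lambda$. Then $\tau^zF(\tau y)$ solves (3.2), that is,
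$$zF+yF'=M_H(1)F\qquad(y>0).\tag{3.3}$$

**Step 3: there is no such eigenvalue.** A dilation of $y$ multiplies $c$ by a positive number and leaves $p$ unchanged. We may thus assume $c=2-ia$.

For $\operatorname{Re}\sigma>0$ put $\varphi(\sigma)=\sigma\int_0^\infty e^{-\sigma y}F(y)\,dy$. The Laplace transform of (3.3) gives
$$(z-\hat m)\varphi-\sigma\varphi'=-\bar p\,\varphi(\bar c)\frac{\sigma}{\bar c-\sigma},\qquad \hat m=\frac{pc}{c+\sigma}+\frac{\overline{pc}}{\bar c-\sigma}.\tag{3.4}$$
This ordinary differential equation continues $\varphi$ analytically across $i\mathbb R\setminus\{0\}$. On the positive real axis, $|\varphi|\le\|F\|_\infty$. Integrating (3.4) along small and large circles centred at $0$ shows that $\varphi$ is bounded on the closed right half-plane minus the origin.

On $\sigma=i\omega$ we have
$$D:=(c+\sigma)(\bar c-\sigma)=4+(\omega-a)^2,\qquad \hat m=\frac{2-a(\omega-a)}D.$$
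Write $\langle h\rangle=\frac1{2\pi}\int h(i\omega)\,d\omega$. For $h$ in the Hardy space $H^2$ of the right half-plane, Cauchy's formula and $\langle1/D\rangle=\frac14$ give
$$\Big\langle\frac h{\bar c-\sigma}\Big\rangle=h(\bar c),\qquad \langle|h|^2\rangle\ge4|h(\bar c)|^2.\tag{3.5}$$

Multiply (3.4) by $\bar\varphi/D$, integrate, and take real parts. On the left, integration by parts gives
$$-\operatorname{Re}\Big\langle\frac{\sigma\varphi'\bar\varphi}D\Big\rangle=\Big\langle\Big(\frac12-\frac{\omega(\omega-a)}D\Big)\frac{|\varphi|^2}D\Big\rangle.$$
On the right, (3.5) with $h=\sigma\varphi/(c+\sigma)^2$ gives, after conjugation,
$$\Big\langle\frac{\sigma\bar\varphi}{(\bar c-\sigma)D}\Big\rangle=-\frac{c\,\overline{\varphi(\bar c)}}{16}.$$
Since $\operatorname{Re}(\bar pc)=\frac{4+3a^2}{2(4+a^2)}$, we obtain
$$\Big(\operatorname{Re}z-\frac12\Big)\Big\langle\frac{|\varphi|^2}D\Big\rangle+2\Big\langle\frac{|\varphi|^2}{D^2}\Big\rangle=\frac{4+3a^2}{32(4+a^2)}|\varphi(\bar c)|^2.$$

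Now apply the inequality in (3.5) to $\varphi/(c+\sigma)$ and to $\varphi/(c+\sigma)^2$:
$$\langle|\varphi|^2/D\rangle\ge\tfrac14|\varphi(\bar c)|^2,\qquad \langle|\varphi|^2/D^2\rangle\ge\tfrac1{64}|\varphi(\bar c)|^2.$$
Therefore
$$\Big(\operatorname{Re}z-\frac12\Big)\Big\langle\frac{|\varphi|^2}D\Big\rangle\le\frac{a^2|\varphi(\bar c)|^2}{16(4+a^2)}\le\frac{a^2}{4(4+a^2)}\Big\langle\frac{|\varphi|^2}D\Big\rangle.$$
This contradicts $\operatorname{Re}z>\lambda=\frac12+\frac{a^2}{2(4+a^2)}$.

Hence $\mathcal T(1)$ has spectral radius at most $e^\lambda$, and $\|\mathcal S_H(\tau,\tau_0)\|\le C(\tau/\tau_0)^\nu$. Reflection replaces $a$ by $-a$, so the same bound holds on every half-line.

**Step 4: the interval.** Let $f$ solve (3.2) on $I$. Extend $f_\pm=\frac12(1\pm y)f$ by zero to $H_+=(-\infty,1]$ and $H_-=[-1,\infty)$ respectively. Since $ym\in L^1$,
$$\|\tau\partial_\tau f_\pm-M_{H_\pm}(\tau)f_\pm\|_\infty\le C\tau^{-1}\|f\|_\infty.$$
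Duhamel's formula yields
$$\tau^{-\nu}\|f(\tau)\|_\infty\le C\tau_0^{-\nu}\|f(\tau_0)\|_\infty+C\int_{\tau_0}^\tau s^{-\nu}\|f(s)\|_\infty\frac{ds}{s^2}.$$
Gronwall's lemma gives the claim for $\tau_0\ge1$. The range $\tau\le1$ costs only a constant factor, because $\|M_I(\tau)\|\le C\tau$.

Finally, changing $m$ by $\varepsilon$ in $L^1$ changes $M_I(\tau)$ by at most $\varepsilon$ in norm. By Gronwall's lemma, a bound with exponent $\nu'\in(\lambda,\nu)$ then persists with exponent $\nu'+C\varepsilon$. ∎

**Proposition 3.2.** *Let $\nu>\lambda(L)$ and $0<\alpha<1$. Uniformly for $|a|\le L$ and $\mu$ near $1$,*
$$\|U(t,s)g\|_t\le C(t/s)^{\nu+\alpha}\|g\|_s\qquad(0<s\le t).$$

*Proof.* By compactness, Lemma 3.1 holds uniformly for these parameters. After dilating $\xi$ we may take $s=1$. The period changes, but no estimate below depends on it.

The operator $U(t,1)-1$ is a Fourier multiplier in $\xi$. For $k>0$ its operator-valued symbol is
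$$\Sigma(k)=\int_1^tM_I(\theta k)\,\mathcal S_I(\theta k,k)\,\frac{d\theta}\theta.$$
Let $\mathsf D=k\partial_k$ and $n\le2$. The explicit kernel gives $\|\mathsf D^nM_I(k)\|\le C\min(1,k)$ and $\|\partial_y\mathsf D^nM_I(k)\|\le Ck$. Also,
$$\mathsf D\,\mathcal S_I(\theta k,k)=M_I(\theta k)\mathcal S_I(\theta k,k)-\mathcal S_I(\theta k,k)M_I(k).$$
Consequently
$$\|\mathsf D^n\Sigma(k)\|\le Ct^\nu\min(1,tk),\qquad \|\partial_y\mathsf D^n\Sigma(k)\|\le Ct^{\nu+1}k.$$

Cut these symbols off smoothly to $|k|\sim2^j$. Two integrations by parts bound the resulting kernels by the same quantities, evaluated at $k=2^j$, times $C2^j(1+2^j|\xi|)^{-2}$.

The homogeneous Littlewood–Paley pieces $g_j$ of $g$ in $\xi$ satisfy $\|g_j\|_\infty\le C2^{-j\alpha}\|g\|_s$. Hence $u_j=(U-1)g_j$ satisfies
$$|u_j|\le Ct^\nu2^{-j\alpha}\min(1,t2^j)\|g\|_s,\qquad |\Delta u_j|\le Ct^\nu2^{-j\alpha}\min(1,t2^jd_t)\|g\|_s.$$
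For the second bound we also used Bernstein's inequality in $\xi$. Summing over $j\in\mathbb Z$ gives $\|(U-1)g\|_t\le Ct^{\nu+\alpha}\|g\|_s$. Together with (2.1), this proves the claim. ∎

## 4. Proof of Theorem 1

Fix $\nu$ and $\alpha$ with $\lambda(L)<\nu<\nu+\alpha<\beta$. Take $\mu$ as in Proposition 3.2.

**Approximate solutions.** For small $t_0>0$, let $R^\circ_{t_0}$ be a mollification of $R^\circ$ at scale $t_0$. Solve (1.3) for $t\ge t_0$ with
$$Z(t_0)=\xi+i\gamma(\xi)+t_0\,y\,R^\circ_{t_0}(\xi).$$
Put $q=P-P^\circ$ and $r=R-R^\circ$. The usual mollifier bounds give $\|q(t_0)\|_{t_0}+\|r(t_0)\|_{t_0}\le Ct_0^\beta$. By Lemma 2.2 and Picard's theorem, the solution continues as long as
$$\|q\|_t+\|r\|_t\le\delta,\qquad t\le T.$$
Here $\delta<\delta_0$ and $T\le\min(T_0,\ell)$, with $\ell\le1$. These parameters will be chosen below. Constants $C$ do not depend on them, nor on $t_0$.

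**The estimate for $q$.** Fix $\xi_0$ and put $a=\gamma'(\xi_0)$. Take $A$ from (1.4) and $\chi$ from Lemma 2.1(c). On $|\xi-\xi_0|\le6\ell$ we have $\|\nabla_t(Z-A)\|_t\le\delta+C\ell^\beta$. Set
$$\varepsilon=\delta+\ell^\beta+(T/\ell)^\alpha,\qquad g=\chi\operatorname{Im}(\bar P_aq).$$

By (1.3) and (2.5), $t\partial_t\bar q=W$. In $\chi W$ we make three replacements.

- Inside $B_t[Z]$, replace $P$ by $q$. The error is $O(t^\beta)$, by Lemma 2.1(a) with $\sigma=\beta$.
- Outside $B_t[Z]$, replace $P$ by $P_a$. The error is $O(\varepsilon\|q\|_t)$.
- Replace $\chi B_t[Z]$ by $B_t[A]\chi$. The error is $O(\varepsilon\|q\|_t)$, by Lemma 2.1(c).

The result is
$$t\partial_t(\chi\bar q)=\frac i{2\pi}B_t[A]g+E,\qquad \|E\|_t\le C(t^\beta+\varepsilon\|q\|_t).\tag{4.1}$$
Since $g=-\operatorname{Im}(P_a\chi\bar q)$, the function $g$ solves (3.1) with the source term $-\operatorname{Im}(P_aE)$.

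Let $\mathcal Q(t)=\sup_{t_0\le s\le t}s^{-\beta}\|q(s)\|_s$. Proposition 3.2 and the inequality $\nu+\alpha<\beta$ give
$$\|g(t)\|_t\le C\Big(\frac t{t_0}\Big)^{\nu+\alpha}t_0^\beta+C(1+\varepsilon\mathcal Q)\int_{t_0}^t\Big(\frac ts\Big)^{\nu+\alpha}s^{\beta-1}ds\le C(1+\varepsilon\mathcal Q)t^\beta.$$
Integrating (4.1), with the help of (2.1) and Lemma 2.1(a), gives the same bound for $\|\chi q\|_t$.

Since $\ell\ge t$, we have $\|q\|_t\le C\sup_{\xi_0}\|\chi q\|_t$. Thus $\mathcal Q\le C(1+\varepsilon\mathcal Q)$. Choose $\delta$ and $\ell$, and then $T$, so that $C\varepsilon\le\frac12$. Then
$$\|q\|_t+\|W\|_t\le Ct^\beta.$$

**The estimate for $r$.** By (1.3) and (2.6),
$$\partial_t(t\bar r)=\frac{WR}P-\frac{\operatorname{Im}P}P+\frac{\operatorname{Im}P^\circ}{P^\circ}.$$
The right side has $\|\cdot\|_t$ norm at most $Ct^\beta$. Integration and (2.1) give $\|r\|_t\le Ct^\beta$.

Decrease $T$ so that these bounds imply $\|q\|_t+\|r\|_t\le\delta/2$. By continuity, the solution exists on $[t_0,T]$ and satisfies (1.5), uniformly in $t_0$.

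**The limit $t_0\to0$.** For $|\Delta\xi|\le\pi$, (1.5) gives $|\Delta P|\le C(td_t)^\alpha$. The integrand in (2.4) is therefore bounded by $C|\Delta\xi|^{\alpha-1}$. Hence $|V|\le C$ and $|Z-\xi-i\gamma|\le Ct$.

On each interval $[t_1,T]$ with $t_1>0$, the functions $Z-\xi$ are uniformly bounded and uniformly Lipschitz in time with values in $C^{1,\alpha}$. A diagonal subsequence converges in $C([t_1,T];C^1)$ for every $t_1$. The limit satisfies (1.5) and the integrated form of (1.3). It is locally Lipschitz in time with values in $C^{1,\alpha}$, and hence $C^1$ by Lemma 2.2. It is a regular fan of order $\beta$.

**Eulerian properties.** Define $\rho$ and $v$ as in Section 2. The velocity is bounded on the strip, and outside it by the maximum principle. Its exponential decay is uniform in time, so $v\in L^\infty_tL^2_x$.

The density is locally Lipschitz for $t>0$. Differentiating $\rho(t,Z)=y$ gives
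$$\partial_t\rho+(v+2\mu\rho e_2)\cdot\nabla\rho=0\quad\text{a.e.}$$
Moreover $\|\rho(t)-\rho_0\|_{L^1}\le Ct$. The chain rule now gives (1.1) and property 3, first for $C^1$ entropies and then by approximation.

The first formula in (1.6) follows from (2.3) and (1.5). In $\mathcal U_t$ the matrix $\nabla b$ is symmetric and has trace $\partial_{x_2}\rho$. It maps the tangent vector $P$ to $\partial_\xi V=O(t^{\beta-1})$. This gives the second formula in $\mathcal U_t$, and (2.7) gives it outside. Since $\rho$ and $v$ are continuous across the boundary of the strip, property 2 follows.

Finally, at $x_1=\operatorname{Re}Z$,
$$\partial_{x_1}\Gamma=\frac{\operatorname{Im}P}{\operatorname{Re}P},\qquad \partial_t\Gamma=2\mu y+\frac{\operatorname{Im}(\bar PV)}{\operatorname{Re}P}.$$
By (2.4) and the majorant $C|\Delta\xi|^{\alpha-1}$, the function $\operatorname{Im}(\bar PV)$ converges uniformly as $t\to0$ to
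$$s_0(\xi)=2\int_{\mathbb T}\operatorname{Im}G\big(\xi-\xi'+i\gamma(\xi)-i\gamma(\xi')\big)\big(\gamma'(\xi)-\gamma'(\xi')\big)\,d\xi'.\tag{4.2}$$
This is the function $s_0$ of [3]. Property 1 follows. ∎

## 5. Proof of Theorem 2

Put $w=\tilde\rho-\rho$, $u=\tilde v-v$ and $\zeta=u+we_2$. We use the weights $\phi_n=e^{-|x_2|/n}$, which are admissible test functions by approximation.

**Step 1: in case (a), $|\tilde\rho|\le1$.** Take $\eta(s)=(|s|-1)_+^2$. On the bounded range of $\tilde\rho$ we have $|Q|\le C\eta$ and $\eta|\tilde v|\le C\eta+|\tilde v|^2$. Testing (1.2) with $\phi_n$ gives
$$\int\eta(\tilde\rho(t))\phi_n\le\frac Cn\int_0^t\Big(\int\eta(\tilde\rho)\phi_n+\|\tilde v\|_{L^2}^2\Big)ds.$$
Apply Gronwall's lemma and let $n\to\infty$.

**Step 2: an initial bound.** We claim that in both cases
$$\|w(t)\|_{L^2}^2\le2\|w(t)\|_{L^1}\le C(t+\epsilon),\tag{5.1}$$
where $\epsilon=0$ in case (b).

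Let $\Omega_h=\{|x_2-\gamma(x_1)|<h\}$, and let $\psi_h$ be $(x_2-\gamma(x_1))/h$ truncated to $[-1,1]$. Outside $\Omega_h$ we have $|\tilde\rho-\rho_0|=\psi_h(\rho_0-\tilde\rho)$.

Write the flux in the equation for $\tilde\rho$ as $\tilde\rho\tilde v+(\tilde\rho^2-1)e_2$. Its modulus is at most $|\tilde v|+2|\tilde\rho-\rho_0|$. Testing with $\psi_h\phi_n$ gives
$$\int|\tilde\rho(t)-\rho_0|\phi_n\le\epsilon+Ch+\frac Ch\int_0^t\!\!\int_{\Omega_h}(|\tilde v|+1)+\frac1n\int_0^t\!\!\int\big(|\tilde v|+2|\tilde\rho-\rho_0|\big)\phi_n.$$
Since $\|\phi_n\|_{L^2}\le C\sqrt n$, Gronwall's lemma and the limit $n\to\infty$ remove the last term. In particular $w\in L^\infty_t(L^1\cap L^2)$.

The $L^2$ fields $u$ and $\zeta$ are divergence free and curl free respectively, so they are orthogonal. Let $\Pi$ be the orthogonal projection onto curl-free fields. Then
$$\zeta=\Pi(we_2),\qquad \int|\zeta|^2=\int w\zeta_2,\qquad \|u\|_{L^2}^2+\|\zeta\|_{L^2}^2=\|w\|_{L^2}^2.\tag{5.2}$$
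Because $v$ is bounded, it follows that $\int_{\Omega_h}|\tilde v|\le Ch+C(h\|w\|_{L^1})^{1/2}$. Thus $e(h)=\operatorname{ess\,sup}_{t<h}\|w(t)\|_{L^1}$ satisfies
$$e(h)\le\epsilon+Ch+C\sqrt{h\,e(h)}.$$
This proves (5.1).

**Step 3: proof of (a).** Since $\rho$ is locally Lipschitz for $t>0$, we may multiply the equation for $\tilde\rho$ by $-2\rho$. Add the entropy inequality for $\tilde\rho^2$ and use the equation for $\rho$. This gives
$$\partial_tw^2+\operatorname{div}\Big(w^2\tilde v+\tfrac23w^2(2\tilde\rho+\rho)e_2\Big)\le-2wu\cdot\nabla\rho-2w^2\partial_{x_2}\rho=-2w\,\zeta\cdot\nabla\rho.$$
The flux is integrable. Integrate in $x$, insert (1.6), and add $3\int(w\zeta_2-|\zeta|^2)$, which vanishes by (5.2). In distributions on $(0,T')$,
$$t\frac d{dt}\|w\|_{L^2}^2\le\int\Big(w\,\zeta\cdot(3e_2-\mathbf 1_{\mathcal U_t}N)-3|\zeta|^2\Big)dx+Ct^\beta\|w\|_{L^2}^2.$$

The integrand is at most $\frac1{12}|3e_2-\mathbf 1_{\mathcal U_t}N|^2w^2$. The coefficient equals $\frac34$ outside $\mathcal U_t$ and $\frac1{12}(4+\gamma'^2)$ inside, so it is at most $\kappa$. Hence, for almost all $s<t$,
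$$\|w(t)\|_{L^2}^2\le C(t/s)^\kappa\|w(s)\|_{L^2}^2\le C(t/s)^\kappa(s+\epsilon).$$
If $\epsilon=0$, let $s\to0$. If $0<\epsilon<t$, take $s\in(\epsilon/2,\epsilon)$. If $t\le\epsilon$, use (5.1). This proves (a).

**Step 4: proof of (b).** We have $\partial_tw+\operatorname{div}j=0$ with $j=\tilde\rho\,\zeta+wb$. By (5.1) and (5.2), $\|j\|_{L^2}\le C\sqrt t$. Define
$$\Theta(t)=-\int_0^t\Pi j\,ds,\qquad\text{so that}\qquad\|\Theta(t)\|_{L^2}^2\le Ct^3.$$
For almost every $t$ we have $\operatorname{div}\Theta=w$ and $\operatorname{curl}\Theta=0$. Therefore $\Theta\in H^1$, $\partial_{x_2}\Theta=\Pi(we_2)=\zeta$, and
$$2w\Theta=\operatorname{div}\big(2\Theta\otimes\Theta-|\Theta|^2\mathrm{Id}\big).$$
It follows that
$$\frac d{dt}\|\Theta\|_{L^2}^2=-2\int\Theta\cdot j=-\int\tilde\rho\,\partial_{x_2}|\Theta|^2+\int\nabla b:\big(2\Theta\otimes\Theta-|\Theta|^2\mathrm{Id}\big).$$

Since $|\Theta|^2$ is a nonnegative $W^{1,1}$ function, the one-sided condition bounds the first term by $C_*t^{-1}\|\Theta\|_{L^2}^2$. By (1.6), the second is at most $(\frac1{2t}+Ct^{\beta-1})\|\Theta\|_{L^2}^2$, whatever the slope. Thus
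$$\|\Theta(t)\|_{L^2}^2\le C(t/s)^{C_*+1/2}s^3.$$
As $C_*<\frac52$, letting $s\to0$ gives $\Theta=0$, and hence $w=0$. ∎

## 6. Proof of Theorem 3

**Step 1: the linear growth rate is attained.** Let $f_a$ solve (3.2) on $I$ with $f_a(0)=1$. This is a regular initial value problem, since $M_I(\tau)/\tau$ is bounded and continuous near $0$.

The kernel is
$$m_a(y)=\frac1{2(1\pm ia)}\exp\Big(-\frac{2\mp ia}{1+a^2}|y|\Big)\qquad(\pm y>0).$$
It extends holomorphically in $a$ to a neighbourhood of the real axis, and so does $f_a$. The identity $\int m_a=\lambda(a)$ persists. Since $ym_a\in L^1$, the integral $\mathcal I_a(\tau)=\int_If_a\,dy$ satisfies
$$\tau\,\mathcal I_a'=\lambda(a)\mathcal I_a+O\big(\tau^{-1}\|f_a\|_\infty\big).$$

By Lemma 3.1, $\|f_a(\tau)\|_\infty\le C\tau^{\operatorname{Re}\lambda(a)+1/4}$ for $\tau\ge1$, uniformly in a small complex neighbourhood of any real point. Therefore
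$$\tau^{-\lambda(a)}\mathcal I_a(\tau)=\mathcal M(a)+O(\tau^{-3/4}),$$
with $\mathcal M$ holomorphic near the real axis.

For $a=0$ the kernel is positive, so $f_0\ge1$. If $\mathcal M(0)$ were zero, we would have $\mathcal I_0=O(\tau^{-1/4})$, a contradiction. The zeros of $\mathcal M$ are thus isolated. Fix a real $a$ with
$$|a|<L,\qquad \lambda(a)>\beta,\qquad \mathcal M(a)\ne0.$$

**Step 2: the interface.** Start from a smooth periodic function whose slope has modulus less than $L$ and equals $a$ on some interval. Let $\epsilon_n=2^{-n}$. For all large $n$, choose disjoint subintervals $\{|\xi-\xi_n|\le n\pi\epsilon_n\}$ of that interval. On the $n$-th one, add $\epsilon_n^\beta\sin((\xi-\xi_n)/\epsilon_n)$ to the slope.

These perturbations have mean zero, vanish at the endpoints, and have uniformly bounded $C^\beta$ seminorms. We obtain $\gamma\in C^{1,\beta}(\mathbb T)$ with $\|\gamma'\|_\infty\le L$.

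**Step 3: rescaling.** Suppose that $\gamma$ has a regular fan $Z$ of order $\beta$. Set
$$Z_n(t,\xi,y)=\epsilon_n^{-1}Z(\epsilon_nt,\xi_n+\epsilon_n\xi,y),\qquad h_n=\epsilon_n^{-\beta}(\partial_\xi Z_n-P_a).$$
On each compact time interval in $(0,\infty)$, the maps $Z_n$ are $(t,K)$-admissible for large $n$. Also $\nabla_tZ_n\to(P_a,R_a)$ locally uniformly.

By (1.5), $h_n=i\sigma_n(\xi)+q_n$, where
$$\|q_n\|_t\le Ct^\beta,\qquad [\sigma_n]_{C^\beta}\le C,\qquad \sigma_n=\sin\xi\ \text{ for }|\xi|\le n\pi.$$
By (2.5),
$$\partial_t\bar h_n=\frac i{2\pi}\int_S\frac{\operatorname{Im}\big(\overline{\partial_\xi Z_n(X)}\,\Delta h_n\big)}{(\Delta Z_n)^2}\,dY.$$
Locally uniformly in $t>0$, the integrand is dominated by the integrable function $C(d_1^{\beta-2}+d_1^{\alpha-2})$.

By the Arzelà–Ascoli theorem and dominated convergence, a subsequence of $\operatorname{Im}(\bar P_ah_n)$ converges to a solution $g$ of (3.1) on $(0,\infty)\times S$. It satisfies
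$$\|g(t)-\sin\xi\|_t\le Ct^\beta\qquad\text{for all }t>0.$$
Average $g$ over the translations by $2\pi,4\pi,\dots,2\pi n$ and pass to a limit in the same way. This gives a periodic solution with the same bound.

Its first Fourier coefficient, multiplied by $2i$, solves (3.2) with initial value $1$. It therefore equals $f_a$, and so $\|f_a(t)\|_\infty\le1+Ct^\beta$ for all $t$. This contradicts $\mathcal M(a)\ne0$ and $\lambda(a)>\beta$. ∎
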